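\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hH}{\widehat{\mathcal{H}}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tL}{\widetilde{\mathcal{L}}}
\newcommand{\hL}{\widehat{\mathcal{L}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Hex}{\mathcal{H}_{\mathrm{ex}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmi}{\mathrm{i}}
\DeclareMathOperator{\spec}{spec}
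\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}

\title[Quantum graphs with vanishing edge lengths]{Dependence of the
spectrum of a quantum graph on edge lengths that may vanish}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The spectrum of a quantum graph is known to depend analytically on the edge
lengths while none of them is zero. We remove this restriction for all
self-adjoint vertex conditions, with no non-resonance hypothesis and no
assumption on the relative sizes of the short edges. The resolvent and the
dispersion relation are analytic in the ratios of the lengths, and the limiting
operators are found explicitly. We also find the asymptotics of all eigenvalues
that escape to infinity. As applications, we show that the non-resonance
condition is necessary for spectral convergence and give the complete list of
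escape rates.
\end{abstract}

\maketitle

\section{Introduction}

Quantum graphs serve as models of thin branching structures, and their spectra
vary with two kinds of continuous data: the vertex conditions and the edge
lengths $\ell_e$. Berkolaiko and Kuchment \cite{BK} proved that the resolvent
is analytic in these data, and that the ``dispersion relation'' (the graph of
the spectrum) is the zero set of an analytic function, provided that no length
vanishes; see also \cite{KZ}. The excluded case is a singular perturbation. It
arises in eigenvalue optimization and in models of media with small inclusions.

Berkolaiko, Latushkin and Sukhtaiev \cite{BLS} proved norm resolvent
convergence to an operator on the contracted graph under a non-resonance
condition; see also \cite{Cac}. Under a different non-resonance condition, and
for more general differential expressions, Borisov \cite{Bor} proved that the
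resolvent is analytic in the size of a uniformly shrinking subgraph. Without
such conditions, three situations have been analyzed. If all lengths are
proportional to $\eps$, some ``exotic'' eigenvalues may remain bounded
\cite{BC}. For a graph with one short and one long edge, the resolvent is
always analytic, and eigenvalues can escape to $-\infty$ like $\eps^{-1}$ or
$\eps^{-2/3}$ \cite{BBK}. Most recently, Berkolaiko, Borisov, King and Royer
\cite{BBKR} showed that these are the only escape rates for a core of size
$\eps$ with infinite leads, and computed the multiplicities and the leading
coefficients. In all three works the short edges share one scale.

Here we treat arbitrary graphs, arbitrary self-adjoint conditions, and lengths
that tend to zero independently of each other. Section~\ref{sec:setup} fixes
the notation. In Section~\ref{sec:dependence} we first extend the theorem of
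\cite{BK} to all lengths, zero included, by measuring the vertex conditions in
length-dependent coordinates. We then fix the vertex conditions and prove our
main result, Theorem~\ref{T:main}: the resolvent and the dispersion relation
are analytic in the variables
\[
 t_1=\ell_1,\quad t_2=\ell_2/\ell_1,\quad\dots,\quad t_E=\ell_E/\ell_{E-1}
\]
on the \emph{closed} orthant $[0,\infty)^E$. On its boundary the operator
splits into the limit of \cite{BLS} and an explicit matrix. Since the edges can
be numbered by decreasing length, this covers every way in which they can
shrink.

Section~\ref{sec:escape} deals with the eigenvalues that leave every bounded
set. We compute the eigenvalue counting function at every energy scale, which
gives the number of such eigenvalues and their leading coefficients. It follows
that every large negative eigenvalue is comparable in size, uniformly in the
lengths, to one of the quantities
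\begin{equation}\label{E:rates}
 \rho_+(a,b)=\max\{(ab)^{-1/2},\,a^{-2/3}\},\qquad
 \rho_-(a,b)=\min\{b/a,\,a^{-2/3}\},
\end{equation}
where $a\le b$ are the lengths of two edges (possibly the same edge). For the
Laplacian with lengths moving along an analytic curve, we also obtain
convergent expansions of all eigenvalues, up to exponentially small terms.

Section~\ref{sec:applications} contains applications. We show that the
non-resonance condition of \cite{BLS} is necessary for spectral convergence.
This was known for the Laplacian with scale invariant conditions \cite{BLS} or
with all edges shrinking uniformly \cite{BC}, and the general question is
stated as open in \cite{BC}. We also show that neither the use of ratios nor
the list \eqref{E:rates} can be improved.

\section{The Hamiltonian}\label{sec:setup}

Consider a graph with edges $e=1,\dots,E$, the edge $e$ being identified with
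$[0,\ell_e]$. Fix real functions $V_e\in L_\infty(0,1)$ and write
$\overline V_e$ for their mean values. The Hamiltonian acts on the edge $e$ as
$-d^2/dx^2+V_e(x/\ell_e)$. Inner products are linear in the first argument.

\subsection{Vertex conditions}

We record the boundary values of $f\in\bigoplus H^2(0,\ell_e)$ as
\begin{equation}\label{E:data}
\begin{aligned}
 m_e&=\tfrac12\big(f_e(0)+f_e(\ell_e)\big), & q_e&=f_e'(0)-f_e'(\ell_e),\\
 p_e&=\tfrac12\big(f_e'(0)+f_e'(\ell_e)\big), & d_e&=f_e(\ell_e)-f_e(0),
\end{aligned}
\end{equation}
and put $\xi_e=(m_e,p_e)$, $\eta_e=(q_e,d_e)$. Integration by parts gives
\begin{equation}\label{E:green}
 -\int f''\bar f=\int|f'|^2+\langle q,m\rangle-\langle p,d\rangle .
\end{equation}
Vertex conditions have the form $(\xi,\eta)\in\cL$, where
$\cL\subset\C^{4E}$ is a subspace of dimension $2E$. They are self-adjoint
exactly when $\cL$ is \emph{Lagrangian}, that is,
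$\Imag\langle\eta,\xi\rangle=0$ on $\cL$. We allow all such $\cL$; non-local
conditions are local conditions on a graph with one vertex. The resulting
operator is denoted by $\cH(\cL,\ell)$, and its eigenvalues by
$\lambda_1\le\lambda_2\le\cdots$.

\subsection{Quadratic form}

Let $\cL$ be Lagrangian, and let $\cD$ be the space of vectors $x=(m,d)$ that
occur in $\cL$. Then $Q[x]=\langle q,m\rangle-\langle p,d\rangle$ is a well
defined Hermitian form on $\cD$. The quadratic form of $\cH(\cL,\ell)$ is
$\int(|f'|^2+V|f|^2)+Q[x]$, defined on edgewise $H^1$ functions with
$x\in\cD$; see \cite{Kuc}. We index the coordinates of $x$ by $j=(e,\pm)$, with
$x_{e,+}=m_e$ and $x_{e,-}=d_e$. For $\lambda=-\kappa^2$ set
\[
 w_{e,+}(\lambda)=2\kappa\tanh\frac{\kappa\ell_e}2,\qquad
 w_{e,-}(\lambda)=\frac\kappa2\coth\frac{\kappa\ell_e}2 .
\]
Let $N(\lambda)$ be the number of eigenvalues below $\lambda$, let
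$N_D(\lambda)$ be the same number for the Dirichlet conditions, and let $n_-$
denote the negative index of a form. The next lemma is the standard
Dirichlet-to-Neumann reduction, which is also the starting point of
\cite{BBKR}.

\begin{lemma}\label{L:count}
If $\Imag\lambda>0$, then $\Imag w_j(\lambda)<0$ for all $j$. If $V=0$ and a
real $\lambda$ is not a Dirichlet eigenvalue, then
\[
 N(\lambda)=N_D(\lambda)+n_-\Big(Q[x]+\sum_j w_j(\lambda)|x_j|^2\Big).
\]
\end{lemma}

\begin{proof}
The solution of $-f''=\lambda f$ with boundary values $x$ has
$q_e=-w_{e,+}m_e$ and $p_e=w_{e,-}d_e$. By \eqref{E:green},
$\int(|f'|^2-\lambda|f|^2)=\sum w_j|x_j|^2$, which gives the first claim. The
form domain is the direct sum of $\bigoplus H^1_0(0,\ell_e)$ and the space of
such solutions with $x\in\cD$. The summands are orthogonal for the form of
$\cH-\lambda$, which gives the second claim.
\end{proof}

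\subsection{Rescaling}

As in \cite{BK}, the substitution $x=\ell_e y$ lets us view $\cH(\cL,\ell)$ as
an operator in the fixed space $\fH=\bigoplus_e L_2(0,1)$. It acts as
$-\ell_e^{-2}d^2/dy^2+V_e$, and in \eqref{E:data} the derivative $f_e'$ is read
as $\ell_e^{-1}df_e/dy$. This makes sense for all non-zero complex lengths. If
$\sigma_e^2=\ell_e$, we also put
\[
 \hH(\cL,\sigma)=\diag(\sigma_e)\,\cH(\cL,\ell)\diag(\sigma_e)^{-1}.
\]
For $\sigma_e>0$ this operator is unitarily equivalent to the original
Hamiltonian.

\subsection{Two examples}\label{sec:examples}

Take two edges with $V=0$ and the conditions
\begin{equation}\label{E:example}
 f_1'(0)=f_2(0),\qquad f_2'(0)=f_1(0),\qquad f_1'(\ell_1)=0;
\end{equation}
couplings of this type appear in \cite{BLS,BBK}. At the remaining end impose
the Neumann or the Dirichlet condition. In each case there is one negative
eigenvalue $-\kappa^2$, given respectively by
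\begin{equation}\label{E:secular}
 \kappa^2\tanh(\kappa\ell_1)\tanh(\kappa\ell_2)=1,\qquad
 \kappa^2\tanh(\kappa\ell_1)\coth(\kappa\ell_2)=1 .
\end{equation}
In the Dirichlet case, if both edges shrink and $\ell_2/\ell_1\to c$, this
eigenvalue tends to $-c$. So the spectrum need not be continuous in $\ell$ at
zero.

\section{Analytic dependence up to zero lengths}\label{sec:dependence}

\subsection{Joint dependence on vertex conditions and lengths}

We describe the vertex conditions in the coordinates of the
Krein--Vishik--Birman--Grubb extension theory \cite{Gru}. Let $\cN\subset\fH$
be the $2E$-dimensional space of edgewise affine functions, $\Pi$ the
orthogonal projector onto it, and $G$ the inverse of the Dirichlet Laplacian on
$[0,1]$. If no length is zero, every $u\in\bigoplus H^2(0,1)$ can be written
uniquely as
\[
 u=a+\ell^2Gg,\qquad a\in\cN,\quad g=-\ell^{-2}u''.
\]
Let $(a_e^0,a_e^1)$ and $(b_e^0,b_e^1)$ be the coordinates of $a$ and of
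$b=\Pi g$ in the orthonormal basis $1$, $\sqrt{12}(y-\frac12)$ on the edge $e$.
For $u_e(y)=\sigma_ef_e(\ell_ey)$, integration by parts gives
\begin{equation}\label{E:Theta}
 a^0_e=\sigma_em_e,\quad a^1_e=\frac{\sigma_ed_e}{\sqrt{12}},\quad
 b^0_e=\frac{q_e}{\sigma_e},\quad
 b^1_e=\frac{\sqrt{12}\,(d_e-\ell_ep_e)}{\sigma_e^{3}} .
\end{equation}
This defines an isomorphism $\Theta_\sigma:\C^{4E}\to\cN\oplus\cN$. Let $\Gr$
be the Grassmannian of $2E$-dimensional subspaces of $\cN\oplus\cN$, and let
$\Lambda\subset\Gr$ be the compact set of those on which
$\Imag\langle b,a\rangle=0$. For $\sigma_e>0$ we have
$\Imag\langle b,a\rangle=\Imag\langle\eta,\xi\rangle$, so $\Theta_\sigma$ maps
the set of Lagrangian subspaces bijectively onto $\Lambda$.

For $M\in\Gr$ and \emph{any} $\ell\in\C^E$ define a linear relation in $\fH$ by
\[
 \sH(M,\ell)=\big\{(u,\,g+Vu):\ u=a+\ell^2Gg,\ \ a\in\cN,\ g\in\fH,\ \
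 (a,\Pi g)\in M\big\}.
\]
If no length is zero, then $\sH(\Theta_\sigma\cL,\ell)$ is the graph of
$\hH(\cL,\sigma)$. As usual, $\lambda$ is outside the spectrum of $\sH$ if
$(\sH-\lambda)^{-1}$ is a bounded operator defined on all of $\fH$.

\begin{theorem}\label{T:joint}\indent
\begin{enumerate}
\item The set $\mathcal S$ of $(M,\ell,\lambda)\in\Gr\times\C^E\times\C$ with
$\lambda\in\spec\sH(M,\ell)$ is locally the zero set of a holomorphic function.
Outside $\mathcal S$ the resolvent is holomorphic, with values in bounded
operators from $\fH$ to $\bigoplus H^2(0,1)$.
\item If $M\in\Lambda$ and $\ell$ is real, then $\sH(M,\ell)$ is self-adjoint
and has discrete spectrum.
\item For $L>0$, the map $(M,\ell)\mapsto(\sH(M,\ell)-\rmi)^{-1}$ is a
homeomorphism of $\Lambda\times[0,L]^E$ onto the norm closure of the set of
resolvents $(\hH(\cL,\sqrt\ell)-\rmi)^{-1}$ with $\cL$ Lagrangian and
$0<\ell_e\le L$.
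\end{enumerate}
\end{theorem}

\begin{proof}
The admissible pairs $(a,g)$ form the space $M\oplus\cN^\perp$, and each is
determined by the element $(u,g+Vu)$ of the relation. Thus $\lambda$ is outside
the spectrum exactly when
\[
 T:(a,g)\mapsto g+(V-\lambda)(a+\ell^2Gg)
\]
is bijective. The map $T$ is a compact perturbation of $(a,g)\mapsto g$, which
is Fredholm of index $\dim M-\dim\cN=0$. In a local holomorphic frame of $M$ it
is holomorphic in $(M,\ell,\lambda)$. The resolvent is $T^{-1}$ followed by
$(a,g)\mapsto a+\ell^2Gg$, so (1) follows from Theorem~\ref{T:fredholm}.

In case (2), $\langle g,u\rangle=\langle\Pi g,a\rangle+\langle
g,\ell^2Gg\rangle$ is real, so the relation is symmetric. If $T(a,g)=0$ and
$\lambda\notin\R$, this forces $u=0$, hence $g=0$ and $a=0$. So all non-real
points are regular, and the resolvent is compact by (1).

The resolvent determines the set of pairs $(u,g)$. Since $-u''=\ell^2g$ and $g$
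can be any element of $\cN^\perp$, it determines $\ell\ge0$, and then $M$. So
the map in (3) is a continuous injection of a compact space. The Hamiltonians
correspond to the dense subset $\Lambda\times(0,L]^E$.
\end{proof}

Thus a sequence of self-adjoint Hamiltonians with bounded lengths converges in
the norm resolvent sense if and only if $\ell$ and $\Theta_{\sqrt\ell}\,\cL$
converge. We also get analyticity in the style of \cite{Bor}, for our class of
operators, without a non-resonance hypothesis.

\begin{corollary}
Let $\cL(\eps)$ and $\ell(\eps)$ be real analytic near $\eps=0$, with
$\cL(\eps)$ Lagrangian and $\ell_e(\eps)>0$ for $\eps>0$. For non-real
$\lambda$, the resolvent of $\hH(\cL(\eps),\sqrt{\ell(\eps)})$ is holomorphic
in $\sqrt\eps$ near zero.
\end{corollary}

\begin{proof}
The Pl\"ucker coordinates of $\Theta_{\sqrt\ell}\,\cL$ are meromorphic in
$\sqrt\eps$. Dividing them by a common power extends this curve in $\Gr$
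holomorphically to $\eps=0$, with a value in $\Lambda$.
\end{proof}

\subsection{Fixed vertex conditions}\label{sec:fixed}

From now on $\cL$ is a fixed Lagrangian subspace. We use the variables
\[
 \ell_e=t_1t_2\cdots t_e,\qquad \sigma_e=s_1s_2\cdots s_e,\qquad t_e=s_e^2,
\]
familiar from the Hepp sectors of renormalization theory \cite{Hepp}. Let
$R(t,\lambda)$ and $\hR(s,\lambda)$ be the resolvents of $\cH(\cL,\ell)$ and
$\hH(\cL,\sigma)$.

Suppose that $t\in[0,\infty)^E$ has a zero entry, the first one being $t_k$.
Put $\cE_+=\{1,\dots,k-1\}$ and $\cE_0=\{k,\dots,E\}$, and split vectors
accordingly. Define
\begin{equation}\label{E:K}
\begin{aligned}
 \tL&=\{(\xi_+,\eta_+):\ (\xi,\eta)\in\cL,\ \eta_0=0\},\\
 K&=\{\xi_0:\ (\xi,\eta)\in\cL,\ \eta=0,\ \xi_+=0\}.
\end{aligned}
\end{equation}
The subspace $\tL$ is the limiting vertex condition of \cite{BLS}. We will see
that the limit of subspaces
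\[
 K(t)=\lim_{t'\to t,\ t'>0}\ \diag\big(\sqrt{\ell_e(t')}\big)_{e\in\cE_0}K
\]
exists. Let $\cM(t)=\{m:(m,p)\in K(t)\text{ for some }p\}$. We regard it as a
space of edgewise constant functions on $\cE_0$, with orthogonal projector
$P(t)$. The \emph{exotic operator} $\Hex(t)$ is the self-adjoint operator in
$\cM(t)$ with the quadratic form
\begin{equation}\label{E:exotic}
 \sum_{e\in\cE_0}\overline V_e|m_e|^2-\min\big\{|p|^2:(m,p)\in K(t)\big\}.
\end{equation}
For $V=0$ and uniform shrinking of the whole graph, its eigenvalues are the
limits of the exotic eigenvalues of \cite{BC}. Finally, set
\[
 \Sigma(t)=\spec\cH(\tL,\ell_+)\cup\spec\Hex(t),
\]
with multiplicities added. If all $t_e>0$, set $\Sigma(t)=\spec\cH(\cL,\ell)$.

\begin{theorem}\label{T:main}
Let $\cL$ be any self-adjoint vertex condition.
\begin{enumerate}
\item Let $t^*\in[0,\infty)^E$, $s^*=\sqrt{t^*}$ and
$\lambda^*\notin\Sigma(t^*)$. Then $R(t,\lambda)$ extends holomorphically to a
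complex neighborhood of $(t^*,\lambda^*)$, and $\hR(s,\lambda)$ extends
holomorphically to a complex neighborhood of $(s^*,\lambda^*)$.
\item If $t^*$ has a zero entry, then
\[
 \hR(s^*,\lambda)=\big(\hH(\tL,\sigma^*_+)-\lambda\big)^{-1}\oplus
 \big(\Hex(t^*)-\lambda\big)^{-1}P(t^*).
\]
\item There is an entire function $\Psi(t,\lambda)$ such that, for every
$t\in[0,\infty)^E$, the zeros of $\Psi(t,\cdot)$ are exactly the points of
$\Sigma(t)$, with multiplicities. It is the secular determinant divided by a
monomial in $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
We show that $M(s)=\Theta_\sigma\cL$ extends holomorphically to $s^*$, and then
apply Theorem~\ref{T:joint}. We may assume that $s^*$ has a zero entry, the
first one being $s_k^*$. Factor $\Theta_\sigma=S_\ell D_\sigma$, where
$D_\sigma$ sends $(\xi_e,\eta_e)$ to
$(\hat m_e,\hat p_e,\hat q_e,\hat d_e)=(\sigma_e\xi_e,\sigma_e^{-1}\eta_e)$. By
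\eqref{E:Theta}, $S_\ell$ is given by
\[
 a_e^0=\hat m_e,\quad b_e^0=\hat q_e,\quad
 a_e^1=\frac{\ell_e\hat d_e}{\sqrt{12}},\quad
 b_e^1=\frac{\sqrt{12}\,r_e}{\ell_e},\qquad r_e:=\hat d_e-\hat p_e .
\]

\emph{Step 1: the factor $D_\sigma$.} Order the coordinates as
$\eta_E,\dots,\eta_1,\xi_1,\dots,\xi_E$. The map $D_\sigma$ multiplies them by
$\sigma_E^{-1},\dots,\sigma_1^{-1},\sigma_1,\dots,\sigma_E$, and the ratios of
consecutive factors are $s_E,\dots,s_2,s_1^2,s_2,\dots,s_E$. Choose an echelon
basis $v_1,\dots,v_{2E}$ of $\cL$, so that the first non-zero entries (pivots)
of these vectors occupy different positions. Let $v_i(s)$ be $D_\sigma v_i$
divided by the factor at its pivot. The $v_i(s)$ are polynomial in $s$ and have
the same pivot entries as the $v_i$. So they are linearly independent for all
$s\in\C^E$, and their span $\hL(s)$ is a holomorphic extension of
$D_\sigma\cL$. It is Lagrangian for $s>0$, and hence at $s^*$.

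The coordinates fall into three consecutive groups: $\eta_0$,
$(\eta_+,\xi_+)$ and $\xi_0$. Passing from one group to a later one costs a
factor $s_k$, so each $v_i(s^*)$ is supported in the group of its pivot. The
$v_i$ with pivots in the last two groups span $\cL\cap\{\eta_0=0\}$, and those
with pivots in the last group span $K$. Hence $K^*=K(t^*)$ exists, and
\begin{equation}\label{E:split}
 \hL(s^*)=\big\{(\hat q_0,\hat d_0)\in K'\big\}\oplus D_{\sigma_+^*}\tL\oplus
 \big\{(\hat m_0,\hat p_0)\in K^*\big\}
\end{equation}
for some subspace $K'$. Since $\hL(s^*)$ is Lagrangian, $K'\perp K^*$ and
$\Imag\langle\eta_+,\xi_+\rangle=0$ on $\tL$. Counting dimensions shows that
$K'=(K^*)^\perp$ and that $\tL$ is Lagrangian.

\emph{Step 2: the factor $S_\ell$.} The map
$r_0=(r_e)_{e\in\cE_0}:\hL(s^*)\to\C^{\cE_0}$ is onto. Indeed, if $c$ is
orthogonal to its range, then by \eqref{E:split} the vector $(0,c)$ is
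orthogonal to both $K^*$ and $(K^*)^\perp$. So near $s^*$ the space $\hL(s)$
has a holomorphic basis consisting of a basis $h_i'(s)$ of $\ker r_0$ and of
vectors $h_e(s)$, $e\in\cE_0$, which $r_0$ maps to the standard unit vectors.

The vectors $\ell_eS_\ell h_e$ and $S_\ell h_i'$ extend holomorphically to
$s^*$. There the former is $\sqrt{12}$ times the unit vector of the coordinate
$b_e^1$, and the latter have $a_0^1=b_0^1=0$. These values are linearly
independent. To see this, suppose that a combination of the $h_i'(s^*)$ has
zero image. Then its $\cE_+$ components vanish, $\hat m_0=\hat q_0=0$ and
$\hat d_0=\hat p_0$. So $(0,\hat p_0)\in K^*\cap(K^*)^\perp$, and the
combination is zero.

Thus $M(s)$ is holomorphic near $s^*$. Moreover, $M(s^*)$ is the direct sum of
$\Theta_{\sigma_+^*}\tL$ and the space in which $a_0^1=0$, $b_0^1$ is
arbitrary, and
\begin{equation}\label{E:limitM}
 (a_0^0,p)\in K^*,\quad (b_0^0,p)\perp K^*\qquad\text{for some }p .
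\end{equation}
For $m\in\cM(t^*)$ let $Bm$ be the vector $p$ of least norm with
$(m,p)\in K^*$. The second condition in \eqref{E:limitM} makes $p$ orthogonal
to all $p'$ with $(0,p')\in K^*$. Therefore \eqref{E:limitM} is equivalent to
$a_0^0\in\cM(t^*)$ and $P(t^*)b_0^0=-B^*Ba_0^0$. On $\cE_0$ the lengths are
zero and $u=a$, so the part of $\sH(M(s^*),\ell^*)$ on $\cE_0$ is
\[
 \big\{(u,h):\ u\in\cM(t^*),\ \ P(t^*)h=\Hex(t^*)u\big\}.
\]
With Theorem~\ref{T:joint}, this proves (2) and the claim about $\hR$ in (1).

\emph{Step 3: from $s$ to $t$.} For $s$ near $s^*$ with non-zero entries, the
blocks of the two resolvents are related by
\begin{equation}\label{E:blocks}
 \hR_{ee'}(s,\lambda)=\frac{\sigma_e}{\sigma_{e'}}\,R_{ee'}(t,\lambda).
\end{equation}
If $e\le e'$, then $R_{ee'}=s_{e+1}\cdots s_{e'}\hR_{ee'}$ is holomorphic in
$s$. If $e>e'$, then $\hR_{ee'}=s_{e'+1}\cdots s_eR_{ee'}$ is odd in each $s_i$
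with $e'<i\le e$ and $s_i^*=0$. It is therefore divisible by these variables,
and $R_{ee'}$ is again holomorphic in $s$. Being even in every $s_i$ with
$s_i^*=0$, it is holomorphic in $t$. This completes (1).

\emph{Step 4: the dispersion relation.} Write the vertex conditions as $2E$
linear equations. Substitute the solution $f(\lambda,c)$ of the eigenvalue
equation with Cauchy data $c=(f_e(0),f_e'(0))_e$. We get a system
$A(\ell,\lambda)c=0$ whose matrix is entire in $(\ell,\lambda)$. If no length
is zero, the secular determinant $\Phi=\det A$ vanishes exactly at the
eigenvalues.

For positive lengths the order of a zero $\lambda_0$ equals its multiplicity.
Indeed, let $Ac=0$ and $(\partial_\lambda A)c+Ac_1=0$ at $\lambda_0$. Then
$h=\partial_\lambda f(\lambda_0,c)+f(\lambda_0,c_1)$ satisfies the vertex
conditions and $(\cH-\lambda_0)h=f(\lambda_0,c)$, so $c=0$ by
self-adjointness. Hence $\partial_\lambda A$ maps $\ker A$ isomorphically onto
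the cokernel of $A$, and $\Phi$ vanishes to order $\dim\ker A$.

Let $\Psi$ be $\Phi(\ell(t),\lambda)$ divided by the highest monomial in $t$
that divides it. Suppose that $\Psi(t^*,\lambda^*)=0$, where $t^*\ge0$ and
$\lambda^*\notin\Sigma(t^*)$. By (1), near this point the zero set of $\Psi$
lies in $\{t_1\cdots t_E=0\}$. Being a non-empty hypersurface, it contains an
open piece of a hyperplane $t_i=0$. Then $t_i$ divides $\Psi$, a contradiction.

Now take any circle that avoids $\Sigma(t^*)$. By what was just shown and by
(1), the number of zeros of $\Psi(t,\cdot)$ inside it and the rank of the
corresponding Riesz projector are both constant for $t\ge0$ near $t^*$. They
agree for $t>0$, and hence at $t^*$. This proves (3).
\end{proof}

\section{Eigenvalues escaping to infinity}\label{sec:escape}

Theorem~\ref{T:main} describes the spectrum in bounded sets. We now look at
energies of size $\rho\to\infty$. The lengths are arbitrary positive numbers
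and need not be bounded.

\subsection{The counting function at a given scale}

Consider a sequence of pairs $(\ell,\rho)$ with $\rho\to\infty$, along which
$\tau_e=\lim\frac12\sqrt\rho\,\ell_e\in[0,\infty]$ exists for all $e$. With
$\zeta=\sqrt{-\mu}$, define numbers $\omega_j$ and functions $\phi_j(\mu)$ by
\[
\begin{array}{c|cccc}
 &\omega_{e,+}&\phi_{e,+}&\omega_{e,-}&\phi_{e,-}\\ \hline
 \tau_e=0&\rho\ell_e&-\mu&1/\ell_e&1\\
 \tau_e>0&\sqrt\rho&2\zeta\tanh\zeta\tau_e&\sqrt\rho&
 \frac12\zeta\coth\zeta\tau_e
\end{array}
\]
If $\tau_e=\infty$, we take $\Real\zeta>0$ and read $\tanh$ and $\coth$ as $1$.
Let $\Omega=\R\setminus\{0\}$ if all $\tau_e$ are finite, and
$\Omega=(-\infty,0)$ otherwise. For $\mu\in\Omega$ other than the zeros and
poles of the $\phi_j$,
\begin{equation}\label{E:profile}
 w_j(\mu\rho)=\omega_j\,\phi_j(\mu)\,(1+o(1)).
\end{equation}
Call the sequence \emph{regular} if, in addition, all ratios of the numbers
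$1,\omega_j,\omega_j^{-1}$ converge in $[0,\infty]$. Every sequence with
$\rho\to\infty$ has a regular subsequence.

For a regular sequence let $J_\infty=\{j:\omega_j\to\infty\}$, and put
\[
 (\delta_j,\psi_j)=(\omega_j,\phi_j)\ \text{ if }j\notin J_\infty,\qquad
 (\delta_j,\psi_j)=(1/\omega_j,-1/\phi_j)\ \text{ if }j\in J_\infty .
\]
Sort the indices into classes $J_0,\dots,J_I$ by the size of $\delta_j$. That
is, choose sequences $\eps_0=1,\eps_1,\dots,\eps_I$ with
$\eps_{i+1}/\eps_i\to0$ such that $\delta_j/\eps_i\to c_j\in(0,\infty)$ for
$j\in J_i$. The class $J_0$ may be empty. Note that $j\notin J_\infty$ is
possible only if $j=(e,+)$ and $\tau_e=0$.

On the space $X_0=\cD\oplus\C^{J_\infty}$ of vectors $v=(x,y)$ consider the
Hermitian form and the functionals
\[
 \widehat Q[v]=Q[x]+2\Real\sum_{j\in J_\infty}x_j\bar y_j,\qquad
 z_j(v)=\begin{cases}x_j,&j\notin J_\infty,\\ y_j,&j\in J_\infty.\end{cases}
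\]
Let $X_1$ be the subspace of $\ker\widehat Q$ on which $z_j=0$ for $j\in J_0$.
For $i\ge1$ let $X_{i+1}$ be the subspace of $X_i$ on which $z_j=0$ for
$j\in J_i$. On $\ker\widehat Q$ we have $x_j=0$ for $j\in J_\infty$, so
$X_{I+1}=0$. Define forms $T_i(\mu)$ on $X_i/X_{i+1}$ by
\[
 T_0(\mu)=\widehat Q+\sum_{j\in J_0}c_j\psi_j(\mu)|z_j|^2,\qquad
 T_i(\mu)=\sum_{j\in J_i}c_j\psi_j(\mu)|z_j|^2\quad(i\ge1).
\]
Let $Z\subset\Omega$ consist of the zeros and poles of the $\phi_j$ and of the
points where some $T_i$ is degenerate. For $\mu\in\Omega\setminus Z$ put
\[
 \nu(\mu)=\nu_D(\mu)+\sum_{i=0}^I n_-\big(T_i(\mu)\big)
 -\#\{j\in J_\infty:\phi_j(\mu)>0\},
\]
where $\nu_D(\mu)=\sum_e\lfloor2\tau_e\sqrt\mu/\pi\rfloor$ for $\mu>0$ and
$\nu_D(\mu)=0$ for $\mu<0$.

\begin{theorem}\label{T:count}
For a regular sequence, $Z$ has no accumulation points in $\Omega$, and for
each $\mu\in\Omega\setminus Z$ we eventually have $N(\mu\rho)=\nu(\mu)$.
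Consequently, for $\mu\in\Omega$,
\begin{equation}\label{E:limit}
 \lambda_n/\rho\to\mu\quad\Longleftrightarrow\quad
 \nu(\mu-0)<n\le\nu(\mu+0).
\end{equation}
If $\mu<0$, the number of such $n$ is $\sum_i\dim\ker T_i(\mu)$.
\end{theorem}

\begin{proof}
Let $\Imag\mu>0$. By Lemma~\ref{L:count} (or directly, if $\tau_e=0$ or
$\infty$), either $\Imag\psi_j(\mu)<0$ or $\psi_j\equiv-1$. All these values
lie in a convex cone that does not contain zero. So for $i\ge1$ we have
$T_i(\mu)[v]\ne0$ when $v\in X_i\setminus X_{i+1}$. If $v$ is a null vector of
$T_0(\mu)$, taking imaginary parts gives $z_j(v)=0$ for $j\in J_0$, and then
$v\in X_1$. Hence none of the meromorphic functions $\det T_i$ is identically
zero, which proves the claim about $Z$.

The potential moves each eigenvalue by at most $\|V\|_\infty=o(\rho)$, and
$\nu$ is locally constant on $\Omega\setminus Z$. So we may assume $V=0$. Fix
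$\mu\in\Omega\setminus Z$ and write $w_j=w_j(\mu\rho)$. Eventually
$N_D(\mu\rho)=\nu_D(\mu)$. The identity
\[
 2\Real x\bar y-|y|^2/w=w|x|^2-|y-wx|^2/w
\]
shows that the form
\[
 F[v]=\widehat Q[v]+\sum_{j\notin J_\infty}w_j|z_j|^2
 -\sum_{j\in J_\infty}w_j^{-1}|z_j|^2
\]
on $X_0$ has negative index
$n_-(Q+\sum w_j|x_j|^2)+\#\{j\in J_\infty:w_j>0\}$. By \eqref{E:profile}, the
coefficient of $|z_j|^2$ in $F$ is $\eps_i(c_j\psi_j(\mu)+o(1))$ for
$j\in J_i$.

Choose a complement $Y_i$ of $X_{i+1}$ in $X_i$, and substitute
$v=\sum\eps_i^{-1/2}v_i$ with $v_i\in Y_i$. Then
$\widehat Q[v]=\widehat Q[v_0]$. For $j\in J_i$ we have $z_j(v_{i'})=0$ when
$i'>i$, so $\eps_i^{1/2}z_j(v)\to z_j(v_i)$. In the new variables $F$ therefore
converges to $\bigoplus_iT_i(\mu)$. This form is non-degenerate, so eventually
$n_-(F)=\sum n_-(T_i(\mu))$. Lemma~\ref{L:count} now gives
$N(\mu\rho)=\nu(\mu)$, and \eqref{E:limit} follows.

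On $(-\infty,0)$ the $\phi_j$ are positive, and the $\psi_j$ are non-increasing
by the sign of their imaginary parts. So the ordered eigenvalues of $T_i(\mu)$
are continuous and non-increasing, and none vanishes on an interval. Hence
$n_-(T_i)$ jumps at $\mu$ by $\dim\ker T_i(\mu)$.
\end{proof}

\subsection{Rates of escape}

Say that two positive numbers are \emph{$C$-comparable} if their ratio lies in
$[C^{-1},C]$. Along a sequence, we write $\asymp$ if this holds with a fixed
$C$. Let $\ell_{\max}$ be the largest length.

\begin{theorem}\label{T:rates}
There are constants $C$ and $C_n$, depending only on $\cL$, $V$ and (for $C_n$)
on $n$, such that the following holds for all $\ell\in(0,\infty)^E$.
\begin{enumerate}
\item If $\lambda_n\le-C$, then $|\lambda_n|$ is $C$-comparable to
$\rho_+(\ell_e,\ell_{e'})$ or $\rho_-(\ell_e,\ell_{e'})$ for some edges with
$\ell_e\le\ell_{e'}$.
\item If $\lambda_n\ge C_n$, then $\lambda_n$ is $C_n$-comparable to
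$\ell_{\max}^{-2}$ or to $\rho_+(\ell_e,\ell_{e'})$ for some edges with
$\ell_e\le\ell_{e'}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{L:count}, at most $2E$ eigenvalues lie below $-\|V\|_\infty$, so
we may fix $n$ in both parts. Arguing by contradiction, it is enough to show
that along a regular sequence with $\rho=|\lambda_n|\to\infty$ and $\lambda_n$
of constant sign, $\rho$ is comparable to one of the listed quantities.

(1) By Theorem~\ref{T:count}, some $T_i(-1)$ is degenerate. If $J_0$ is not
empty, then $\rho\ell_e\asymp1$ for some $e$, and
$\rho\asymp\rho_+(\ell_e,\ell_e)$. Otherwise $T_0$ is non-degenerate, so
$i\ge1$ and the numbers $\psi_j(-1)$, $j\in J_i$, take both signs. Thus $J_i$
contains an index $(e,+)\notin J_\infty$ and an index $j\in J_\infty$, which
means that
\[
 \rho\ell_e\to0,\qquad \rho\ell_e\,\omega_j\asymp1 .
\]
Let $e'$ be the edge of $j$. There are three cases, and in each of them
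$\ell_e\le\ell_{e'}$ eventually.
\begin{itemize}
\item $\tau_{e'}=0$ and $j=(e',+)$. Then $\omega_j=\rho\ell_{e'}\le\sqrt\rho$,
so $\rho\asymp(\ell_e\ell_{e'})^{-1/2}$ and $\rho\gtrsim\ell_e^{-2/3}$. Hence
$\rho\asymp\rho_+(\ell_e,\ell_{e'})$.
\item $\tau_{e'}=0$ and $j=(e',-)$. Then $\omega_j=1/\ell_{e'}\ge\sqrt\rho$, so
$\rho\asymp\ell_{e'}/\ell_e$ and $\rho\lesssim\ell_e^{-2/3}$. Hence
$\rho\asymp\rho_-(\ell_e,\ell_{e'})$.
\item $\tau_{e'}>0$. Then $\omega_j=\sqrt\rho$, so $\rho\asymp\ell_e^{-2/3}$
and $\ell_{e'}\gtrsim\rho^{-1/2}\asymp\ell_e^{1/3}$. Again
$\rho\asymp\rho_-(\ell_e,\ell_{e'})$.
\end{itemize}

(2) Test functions supported in the longest edge give
\begin{equation}\label{E:upper}
 \lambda_n\le(\pi n/\ell_{\max})^2+\|V\|_\infty ,
\end{equation}
so all $\tau_e$ are finite. If one of them is positive, then
$\rho\asymp\ell_{\max}^{-2}$. If all are zero, some $T_i(1)$ is degenerate. As
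before, either $J_0\ne\emptyset$ and we are done, or the $\psi_j(1)$ take both
signs in one class. Now $\psi_j(1)>0$ only for $j=(e',+)\in J_\infty$. Such an
index cannot share a class with an index $(e,-)$, because
$\rho\ell_e\ell_{e'}\to0$. So it shares a class with some
$(e,+)\notin J_\infty$, which is the first case above.
\end{proof}

\subsection{Convergent expansions}

\begin{theorem}\label{T:arc}
Let $V=0$, and let the $\ell_e(\eps)$ be real analytic near $0$ and positive
for $\eps>0$. For each $n$ there are a convergent Laurent series $\Lambda_n$ in
$\eps^{1/6}$ or in $\eps^{1/8}$, with finite principal part, and a number
$\gamma>0$, such that
\[
 \lambda_n(\eps)=\Lambda_n+O\big(\exp(-\eps^{-\gamma})\big),
 \qquad\eps\to0+ .
\]
The remainder is absent unless $\lambda_n\to-\infty$.
\end{theorem}

\begin{proof}
Let $\alpha_e$ be the order of vanishing of $\ell_e$ at zero. We first show
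that $\mu(\eps)=\eps^r\lambda_n(\eps)$ has a finite limit $\mu_0$ for a
suitable $r\ge0$. If $\lambda_n$ is bounded, take $r=0$. The ratios of the
lengths converge, so by Theorem~\ref{T:main} the limit points of the continuous
function $\lambda_n(\eps)$ lie in a discrete set. Hence there is only one.

If $\lambda_n$ is unbounded, Theorem~\ref{T:rates} gives a sequence along which
$\eps^r\lambda_n\to\mu_0\ne0$. Here $r>0$ has one of the forms
\[
 (\alpha_e+\alpha_{e'})/2,\qquad 2\alpha_e/3,\qquad \alpha_e-\alpha_{e'},
 \qquad 2\alpha_e .
\]
With $\rho=\eps^{-r}$, all sequences $\eps\to0$ are regular and have the same
function $\nu$. Also $\mu_0\in\Omega$, by \eqref{E:upper}. So \eqref{E:limit}
gives $\mu(\eps)\to\mu_0$.

Choose $b\in\{3,4\}$ with $br/2\in\mathbb Z$, and put $\eps=\delta^b$ and
$\lambda=-\kappa^2=\mu\eps^{-r}$. Form the secular determinant using the even
and the odd solution on each edge. Their boundary data $(m_e,p_e,q_e,d_e)$ are
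\[
 \big(\cosh\tfrac{\kappa\ell_e}2,\,0,\,-2\kappa\sinh\tfrac{\kappa\ell_e}2,\,0\big),
 \qquad
 \big(0,\,\cosh\tfrac{\kappa\ell_e}2,\,0,\,\tfrac2\kappa\sinh\tfrac{\kappa\ell_e}2\big).
\]
Edges with $\alpha_e<r/2$ can occur only if $\lambda_n\to-\infty$. For each of
them, divide both columns by $\cosh(\kappa\ell_e/2)$ and replace
$\tanh(\kappa\ell_e/2)$ by $1$. Call the resulting determinant $\Phi_0$. The
entries are polynomially bounded and the replacement changes them by
exponentially small amounts. So $\Phi_0$ is exponentially small at
$\mu=\mu(\eps)$, and it is zero there if no edge was modified.

For $\eps>0$ the zeros of $\Phi_0$ near $\mu_0$ are real. Indeed, a non-real
zero gives a vector in $\cL$ with $x\ne0$, $q_e=-w_{e,+}m_e$ and
$p_e=w_{e,-}d_e$, where the weights on modified edges are $2\kappa$ and
$\kappa/2$. Then $Q[x]=-\sum w_j|x_j|^2$ is not real, which is impossible.

On unmodified edges $\kappa^2\ell_e^2$ is holomorphic in $(\delta,\mu)$. Hence
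$\Phi_0=\delta^aF(\delta,\mu)$, where $a\in\mathbb Z$, $F$ is holomorphic near
$(0,\mu_0)$, and $F(0,\cdot)\not\equiv0$. Smallness at $\mu(\eps)$ gives
$F(0,\mu_0)=0$. By the Weierstrass preparation theorem, $F$ is a unit times a
monic polynomial in $\mu$, whose roots are real for $\delta\ge0$. Put
$\delta=\theta^2$. By Theorem~\ref{T:rellich} the roots are analytic functions
$\mu_i(\theta)$.

The distance from $\mu(\eps)$ to the nearest root is exponentially small, while
distinct functions $\mu_i$ differ by at least a power of $\theta$. Since
$\mu(\eps)$ is continuous, the nearest root is given by the same function
$\mu_i$ for all small $\eps$. Take $\Lambda_n=\eps^{-r}\mu_i(\eps^{1/(2b)})$.
\end{proof}

\section{Applications}\label{sec:applications}

We say that spectra \emph{converge} to a discrete multiset $\Sigma$ if every
bounded interval with endpoints outside $\Sigma$ eventually contains as many
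eigenvalues as points of $\Sigma$.

\subsection{The non-resonance condition}

Let $\tilde\ell\in[0,\infty)^E$ vanish exactly on $\cE_0\ne\emptyset$. Define
$\tL$ and $K$ by \eqref{E:K}, and put
\[
 n_0=\dim\{m:(m,p)\in K\text{ for some }p\}.
\]
The non-resonance condition \cite[Condition~3.2]{BLS} says that $n_0=0$. Write
$\widetilde{\cH}=\hH(\tL,\sqrt{\tilde\ell_+})$ and fix a non-real $\lambda$.

\begin{corollary}\label{C:nonres}
Let $\ell\to\tilde\ell$ in an arbitrary way.
\begin{enumerate}
\item The block of $\hR$ on $\cE_+$ equals
$(\widetilde{\cH}-\lambda)^{-1}+O(|\ell-\tilde\ell|)$. The blocks between
$\cE_+$ and $\cE_0$ are $O(|\ell-\tilde\ell|^{1/2})$.
\item Along a subsequence of any given sequence, the spectra converge to
$\spec\widetilde{\cH}$ together with at most $n_0$ further eigenvalues. None of
these exceeds $\max_{e\in\cE_0}\overline V_e$. There are exactly $n_0$ of them
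if the ratios of the vanishing lengths stay bounded.
\item The convergence $\hR\to(\widetilde{\cH}-\lambda)^{-1}\oplus0$ holds for
all ways of shrinking if and only if $n_0=0$. The same is true of the
convergence of the spectra to $\spec\widetilde{\cH}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Number the edges of $\cE_+$ first, and then those of $\cE_0=\{k,\dots,E\}$ by
decreasing length. There are finitely many such numberings. In each of them $t$
stays in a compact subset of $[0,\infty)^E$, and $t_k=O(|\ell-\tilde\ell|)$. By
Theorem~\ref{T:main}, $\hR$ is Lipschitz in $s$ on this set, and by
\eqref{E:blocks} its block on $\cE_+$ is Lipschitz in $t$. Comparison with the
face $t_k=0$ gives (1).

For positive lengths, the projection of $\diag(\sqrt{\ell_e})K$ to the
$m$-coordinates has dimension $n_0$. So $\dim\cM(t)\le n_0$ when $t_k=0$, with
equality if $t_e>0$ for all $e>k$. Together with \eqref{E:exotic} and
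Theorem~\ref{T:main}, this gives (2) and (3).
\end{proof}

\subsection{The ratios cannot be avoided}

\begin{corollary}
Let a sequence of positive length vectors converge in $[0,\infty)^E$. The
spectra converge for every self-adjoint vertex condition if and only if all the
ratios $\ell_e/\ell_{e'}$ converge in $[0,\infty]$.
\end{corollary}

\begin{proof}
If the ratios converge, number the edges so that
$\lim\ell_{e+1}/\ell_e\le1$. Then $t$ converges in $[0,\infty)^E$, and
Theorem~\ref{T:main} applies.

Conversely, suppose that $\ell_2/\ell_1$ has two different limit points. Then
$\ell_1,\ell_2\to0$. Impose \eqref{E:example}, and Dirichlet conditions at all
other ends. The part of $K$ on the first two edges is spanned by the vector
with $m_1=p_2=1$ and $p_1=m_2=0$. Along a subsequence on which all ratios
converge and $\ell_2/\ell_1\to c$, the exotic spectrum is
$\{\overline V_1-c\}$ if $c<\infty$, and is empty if $c=\infty$. The rest of
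the limiting spectrum does not depend on the subsequence. So the spectra do not
converge.
\end{proof}

\subsection{The list of rates}

Both rates in \eqref{E:rates} are attained in their whole range. In the
examples of Section~\ref{sec:examples} let $\ell_1=a\le1$ and $\ell_2=b\ge a$.
Since $\tanh x\asymp\min\{1,x\}$, the left-hand sides in \eqref{E:secular} are
comparable to
\[
 \min\{\kappa^2,\ \kappa^3a,\ \kappa^4ab\}\qquad\text{and}\qquad
 \min\big\{\kappa^2,\ \max\{\kappa^3a,\ \kappa^2a/b\}\big\}.
\]
So $\kappa^2\asymp\rho_+(a,b)$ in the Neumann case and
$\kappa^2\asymp\rho_-(a,b)$ in the Dirichlet case, with absolute constants. In
other words, every escaping negative eigenvalue of every quantum graph behaves
like the negative eigenvalue of one of these two-edge graphs, built from two of
its lengths.

With $a=\eps$ and $b=\eps^\beta$, $0\le\beta\le1$, the rates are
$\eps^{-\max\{(1+\beta)/2,\,2/3\}}$ and $\eps^{-\min\{1-\beta,\,2/3\}}$. Hence
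every exponent in $(0,1]$ occurs. If all lengths are of order $\eps$ or of
order one, the only unbounded quantities in \eqref{E:rates} are $\eps^{-1}$ and
$\eps^{-2/3}$, as conjectured in \cite{BBK} and proved in \cite{BBKR} for
graphs with leads.

\begin{remark}
Leads with zero potential can be added in Theorem~\ref{T:count} (for $\mu<0$)
and in Theorem~\ref{T:rates}(1). A lead counts as an edge of infinite length.
It contributes one coordinate $x_j=f(0)$, with $w_j=\kappa$,
$\omega_j=\sqrt\rho$ and $\phi_j=\zeta$, and the proofs are unchanged. In the
two-scale setting of \cite{BBKR} the expansions are known to run in powers of
$\eps^{1/2}$ or $\eps^{1/3}$. We do not claim that the denominators $6$ and $8$
in Theorem~\ref{T:arc} are the smallest possible in general.
\end{remark}

\appendix
\section{Two results on analytic families}

The first statement is the local form of the analytic Fredholm theorem; see
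\cite{ZKKP} or \cite[Appendix~A]{BK}.

\begin{theorem}\label{T:fredholm}
Let $T(z)$ be a holomorphic family of Fredholm operators of index zero between
two Banach spaces, with $z$ in an open subset of $\C^n$. The set where $T(z)$
is not invertible is locally the zero set of a holomorphic function, and
$T(z)^{-1}$ is holomorphic outside it.
\end{theorem}

The second is due to Rellich \cite{Rel}; see also \cite{AKLM}.

\begin{theorem}\label{T:rellich}
Let the coefficients of a monic polynomial be real analytic functions of
$\theta$ near $0\in\R$, and let all its roots be real for real $\theta$. Then
the roots can be represented by real analytic functions of $\theta$ near $0$.
\end{theorem}

\end{document}
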